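\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\renewcommand*{\div}{\operatorname{div}}

\begin{document}

\title{The Euler equations with $2n$ velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Lellis and Sz\'ekelyhidi on
bounded weak solutions of the incompressible Euler equations in $\R^n$,
$n\geq 2$, which have unit speed in a given bounded open subset of
space-time and vanish outside it. The velocity is sought among the $2n$
vectors $\pm e_1,\dots,\pm e_n$. The relaxed problem then lives on a
simplex, and each step of the iteration adds a single explicit wave.
No convex hull computation, covering argument or Baire category argument
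is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. The velocity $v$ and the pressure $p$ of an ideal
incompressible fluid in $\R^n$, driven by a force $f$, obey the Euler
equations
\begin{equation}\label{e:euler}
\begin{split}
\partial_t v+\div(v\otimes v)+\nabla p&=f,\\
\div v&=0.
\end{split}
\end{equation}
We understand them in the sense of distributions on $\R^n_x\times\R_t$.

When $f=0$, smooth solutions with sufficient decay have constant kinetic
energy. Weak solutions need not: Scheffer \cite{Sch} found a nonzero one
in the plane with compact support in space-time. Shnirelman gave another
example with compact support in time \cite{Sh1}, and later one with
decreasing energy \cite{Sh2}. De Lellis and Sz\'ekelyhidi \cite{DS1}
treated \eqref{e:euler} as a differential inclusion and obtained bounded
examples in all dimensions. The purpose of this note is to give a simpler
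proof of their result, which we state in two parts.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^n_x\times\R_t$ be bounded and open. There is a
solution $(v,p)\in L^\infty(\R^n_x\times\R_t)$ of \eqref{e:euler} with
$f=0$ such that
\begin{itemize}
\item $|v|=1$ a.e.\ in $\Omega$, and in fact
$v\in\{\pm e_1,\dots,\pm e_n\}$ a.e.\ in $\Omega$;
\item $v=0$ and $p=0$ a.e.\ outside $\Omega$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:approx}
For the solution $(v,p)$ constructed in Theorem \ref{t:main} there are
solutions $(v_k,p_k,f_k)\in C^\infty_c(\Omega)$ of \eqref{e:euler} such
that
\begin{itemize}
\item $f_k\to0$ in $H^{-1}$;
\item $\sup_k\big(\|v_k\|_\infty+\|p_k\|_\infty\big)<\infty$;
\item $(v_k,p_k)\to(v,p)$ in $L^s$ for all $1\leq s<\infty$.
\end{itemize}
\end{theorem}

Together these statements are Theorem 4.1 of \cite{DS1}, with the extra
information on the values of $v$. Theorems 1.1--1.3 of that paper follow
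on taking $\Omega=B\times\,]-1,1[$, where $B\subset\R^n$ is a ball of
volume $1$: then $\int|v(x,t)|^2\,dx$ equals $1$ for a.e.\ $|t|<1$, and
$v$ vanishes for $|t|>1$.

The proof in \cite{DS1} studies the convex hull of all states of unit
speed and uses Carath\'eodory's theorem to select a direction of
oscillation at each interior point. Waves are localized by a tensor
potential and a change of variables. Since their direction depends on the
point, they are placed on many small balls. The proof ends with either a
Baire category argument or an iteration controlled by mollification. The
method was refined in \cite{DS2}, and abstract versions appear in
\cite{DS3,Sz,BMT}. For a different existence problem, Demmel and
Wiedemann \cite{DW} recently gave a short self-contained iteration. It
freezes the coefficients on small cuboids, and it controls the total
energy but not the pointwise speed.

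Here we allow only $2n$ velocities, and take as unknowns the proportions
$\lambda_a$ in which they are present. This has three effects. First, the
relaxed constraint just says that $\lambda$ is a probability vector.
Secondly, the directions of oscillation are fixed in advance: a wave moves
weight between two velocities $a$ and $b$, and it comes from a scalar
potential in two space variables and time. Thirdly, there is a smooth
admissible amplitude on the whole domain, namely $\lambda_a\lambda_b$. Up
to a cutoff and a small error, one step of the construction is
\begin{equation}\label{e:step}
\lambda_a\mapsto\lambda_a+\lambda_a\lambda_b\cos\theta,\qquad
\lambda_b\mapsto\lambda_b-\lambda_a\lambda_b\cos\theta,
\end{equation}
with a rapidly varying linear phase $\theta$. The iterates converge in
$L^2$, so the amplitudes tend to zero. In the limit all the products
$\lambda_a\lambda_b$ with $a\neq b$ vanish, and a single velocity is left
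at almost every point.

Several ingredients are borrowed. The splitting of \eqref{e:euler} into a
linear system and a pointwise constraint, following Tartar \cite{Ta}, is
from \cite{DS1}, as is the idea of cutting off a potential. Potentials
adapted to a pair of states are used in \cite{DS2}. Adding waves with
smooth amplitudes, one direction at a time, goes back to Nash \cite{Na}.
The step \eqref{e:step} is an analogue on the simplex of the scalar toy
iteration $u\mapsto u+\frac12(1-u^2)s(Nx)$, with $s$ a square wave, from
\cite[Section 5.1]{DS3}. That controlled weak convergence yields strong
convergence is a standard principle, see \cite{MS} and
\cite[Section 4.1]{Sz}. Weak solutions with finitely many states were
constructed, for compressible Euler systems, by Luo, Xie and Xin
\cite{LXX}, and the velocities $\pm e_i$ are those of Broadwell's kinetic
model \cite{Br}. What we add is the observation that for these velocities
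the toy iteration can be run on the Euler equations themselves. The
argument is tailored to the two theorems above, and we make no claim about
the more general subsolution criterion of \cite{DS2}.

Section \ref{s:analysis} sets up the linear system and states the
existence of the waves (Proposition \ref{p:waves}). They are constructed
in Section \ref{s:waves} and summed in Section \ref{s:proof}. No result
from the papers cited above is used in the proofs.

\section{Plane wave analysis with $2n$ velocities}\label{s:analysis}

Let $A=\{\pm e_1,\dots,\pm e_n\}\subset\R^n$, and note that
\begin{equation}\label{e:sym}
\sum_{a\in A}a=0,\qquad \sum_{a\in A}a\otimes a=2I,
\end{equation}
where $I$ is the identity matrix. Our state space is the Euclidean space
$\R^A$ of vectors $z=(z_a)_{a\in A}$, with standard basis
$(\delta_a)_{a\in A}$. We attach to $z$ a velocity and a momentum flux,
\[
V(z)=\sum_{a\in A}z_a\,a,\qquad U(z)=\sum_{a\in A}z_a\,a\otimes a,
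\]
and consider, for $(z,q):\R^n_x\times\R_t\to\R^A\times\R$, the linear
system
\begin{equation}\label{e:lin}
\begin{split}
\partial_tV(z)+\div U(z)+\nabla q&=0,\\
\div V(z)&=0.
\end{split}
\end{equation}
Its discrepancy from \eqref{e:euler} is measured by
\[
R(z)=V(z)\otimes V(z)+\frac{1-|V(z)|^2}{n}\,I-U(z).
\]
The fluid at rest will be represented by the uniform probability vector
$\bar\lambda=(\frac1{2n},\dots,\frac1{2n})$.

\begin{lemma}\label{l:reform}
If $(\lambda,q)$ is a bounded solution of \eqref{e:lin}, then
\begin{equation}\label{e:vpf}
v=V(\lambda),\qquad p=q-\frac{|v|^2}{n},\qquad f=\div R(\lambda)
\end{equation}
solve \eqref{e:euler}. Moreover $V(\bar\lambda)=0$, $R(\bar\lambda)=0$,
and $R(\delta_a)=0$ for every $a\in A$.
\end{lemma}

\begin{proof}
For the first claim take the divergence of the identity
$v\otimes v+pI=U(\lambda)+qI+R(\lambda)-\frac1nI$. By \eqref{e:sym} we
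have $V(\bar\lambda)=0$ and $U(\bar\lambda)=\frac1nI$, whereas
$V(\delta_a)=a$ and $U(\delta_a)=a\otimes a$. This gives the other claims.
\end{proof}

We therefore look for a solution of \eqref{e:lin} which equals
$(\bar\lambda,0)$ outside $\Omega$, and for which $\lambda$ is a vertex
$\delta_a$ of the probability simplex a.e.\ in $\Omega$. It will be built
from oscillations parallel to the edges of the simplex. From now on
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar
product of $L^2(\Omega)$, and elements of $C^\infty_c(\Omega)$ are
extended by zero.

\begin{proposition}[Waves along an edge]\label{p:waves}
Let $a,b\in A$ be distinct and let $g\in C^\infty_c(\Omega)$. There are
solutions $(w^N,r^N)\in C^\infty_c(\Omega;\R^A\times\R)$ of \eqref{e:lin}
and linear functions $\theta_N$ of $(x,t)$ such that $\sum_{d\in A}w^N_d=0$
and, as $N\to\infty$,
\begin{itemize}
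\item[(a)] $w^N-g\cos\theta_N\,(\delta_a-\delta_b)\to0$ and $r^N\to0$
uniformly;
\item[(b)] $w^N\rightharpoonup0$ in $L^2(\Omega)$ and $\|w^N\|\to\|g\|$.
\end{itemize}
\end{proposition}

\section{Localized waves}\label{s:waves}

For $a\in A$ write $\partial_a=a\cdot\nabla_x$. All the waves come from
one formula.

\begin{lemma}[The potential]\label{l:pot}
Let $a,c\in A$ be orthogonal and let $\phi\in C^\infty_c(\Omega)$. Set
\begin{equation}\label{e:pot}
z_{\pm a}=(\partial_t\mp\partial_a)\,\partial_c^2\phi,\qquad
z_{\pm c}=-(\partial_t\mp\partial_c)\,\partial_a^2\phi,
\end{equation}
and let the other components of $z$ be zero. Then $(z,0)$ solves
\eqref{e:lin}.
\end{lemma}

\begin{proof}
We have
\begin{align*}
V(z)&=-2(\partial_a\partial_c^2\phi)\,a
      +2(\partial_c\partial_a^2\phi)\,c,\\
U(z)&=2(\partial_t\partial_c^2\phi)\,a\otimes a
      -2(\partial_t\partial_a^2\phi)\,c\otimes c.
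\end{align*}
Since $\div(h\,a)=\partial_ah$ and $\div(h\,a\otimes a)=(\partial_ah)\,a$
for scalar $h$, and likewise for $c$, we get $\div V(z)=0$ and
$\div U(z)=-\partial_tV(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:waves}]
Below $O(1/N)$ refers to the supremum norm, with constants depending on
$g$.

\medskip
\noindent{\bf Step 1.} We choose $c$ and $\phi$ in Lemma \ref{l:pot} so
that
\begin{equation}\label{e:zN}
z=g\cos\theta_N\,(\delta_a-\delta_b)+O(1/N).
\end{equation}
There are two cases, $b\perp a$ and $b=-a$.

If $b\perp a$, take $c=b$ and
\[
\theta_N=N(a\cdot x+b\cdot x-t),\qquad
\phi=\frac{g\sin\theta_N}{2N^3}.
\]
In a third derivative of $\phi$, all terms in which $g$ is differentiated
are $O(1/N)$. Hence, up to $O(1/N)$,
\[
\partial_t\partial_b^2\phi=\partial_t\partial_a^2\phi
=\tfrac12g\cos\theta_N,\qquad
\partial_a\partial_b^2\phi=\partial_b\partial_a^2\phi
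=-\tfrac12g\cos\theta_N.
\]
Inserting this in \eqref{e:pot} gives $z_a=g\cos\theta_N$,
$z_b=-g\cos\theta_N$ and $z_{-a}=z_{-b}=0$ up to $O(1/N)$, which is
\eqref{e:zN}.

If $b=-a$, take any $c\in A$ orthogonal to $a$ (here we use $n\geq2$) and
\[
\theta_N=N\,a\cdot x+N^2\,c\cdot x,\qquad
\phi=\frac{g\sin\theta_N}{N^5}.
\]
Expand \eqref{e:pot} by the Leibniz rule. Falling on the sine, the
derivatives $\partial_t$, $\partial_a$, $\partial_c$ produce the factors
$0$, $N$, $N^2$ respectively. The power $N^5$ is reached only when
$\partial_a\partial_c^2$ falls entirely on the sine, and every other term
carries at most $N^4$. Thus $z_{\pm a}=\pm g\cos\theta_N+O(1/N)$ and
$z_{\pm c}=O(1/N)$, which is again \eqref{e:zN}.

\medskip
\noindent{\bf Step 2.} We move the sum of the components into the
pressure. Put
\[
m=\frac1{2n}\sum_{d\in A}z_d,\qquad w^N_d=z_d-m,\qquad r^N=2m.
\]
Then $\sum_dw^N_d=0$. By \eqref{e:sym}, $V(w^N)=V(z)$ and
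$U(w^N)+r^NI=U(z)$, so $(w^N,r^N)$ solves \eqref{e:lin}. By \eqref{e:zN},
$m=O(1/N)$, and (a) follows.

In both cases $|\nabla\theta_N|\to\infty$, so by the Riemann--Lebesgue
lemma $\cos\theta_N$ and $\cos2\theta_N$ tend weakly to $0$ in
$L^2(\Omega)$. Since
$|g\cos\theta_N\,(\delta_a-\delta_b)|^2=g^2(1+\cos2\theta_N)$, (b) follows
from (a).
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The iteration}
Fix a sequence $(a_k,b_k)$ of pairs of distinct elements of $A$ in which
every such pair occurs infinitely often. Fix also
$\chi_k\in C^\infty_c(\Omega)$ with $0\leq\chi_k\leq1$ and $\chi_k\to1$
pointwise in $\Omega$. Starting from $(\lambda^1,q^1)=(\bar\lambda,0)$, we
construct solutions $(\lambda^k,q^k)$ of \eqref{e:lin} such that
\begin{itemize}
\item[(i)] $\lambda^k-\bar\lambda$ and $q^k$ belong to
$C^\infty_c(\Omega)$;
\item[(ii)] at every point the components of $\lambda^k$ are positive and
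sum to $1$.
\end{itemize}

Given $(\lambda^k,q^k)$, apply Proposition \ref{p:waves} with
$(a,b)=(a_k,b_k)$ and with the amplitude
\[
g_k=\chi_k\,\lambda^k_a\,\lambda^k_b,
\]
and set $(\lambda^{k+1},q^{k+1})=(\lambda^k+w^N,\,q^k+r^N)$. For any $N$
this is a solution of \eqref{e:lin} which satisfies (i), and the
components of $\lambda^{k+1}$ sum to $1$.

To check their positivity, note that by (i) and (ii) all components of
$\lambda^k$ are bounded below by a constant $\mu\in\,]0,1[$. Hence
\[
\lambda^k_a-g_k\geq\lambda^k_a(1-\lambda^k_b)\geq(\lambda^k_a)^2\geq\mu^2,
\]
and the same holds with $a$ and $b$ exchanged. So every component of
$\lambda^k+g_k\cos\theta_N\,(\delta_a-\delta_b)$ is at least $\mu^2$, and
by (a) the components of $\lambda^{k+1}$ are positive for large $N$. By
(a) and (b) we can fix $N$ so large that, in addition,
\begin{align}
\|q^{k+1}-q^k\|_\infty&\leq2^{-k},\label{e:q}\\
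|\langle\lambda^{k+1}-\lambda^k,\lambda^j\rangle|&\leq2^{-k}
\qquad\text{for all }j\leq k,\label{e:orth}\\
\|\lambda^{k+1}-\lambda^k\|&\geq\|g_k\|-2^{-k}.\label{e:gain}
\end{align}

\subsection{Strong convergence}
For $j<k$, summing \eqref{e:orth} gives
$|\langle\lambda^k-\lambda^j,\lambda^j\rangle|\leq2^{1-j}$. Therefore
\begin{equation}\label{e:cauchy}
0\leq\|\lambda^k-\lambda^j\|^2
\leq\|\lambda^k\|^2-\|\lambda^j\|^2+2^{2-j}.
\end{equation}
By (ii), $\|\lambda^k\|^2\leq|\Omega|$. Letting first $k\to\infty$ and then
$j\to\infty$ in \eqref{e:cauchy}, we find
$\limsup\|\lambda^j\|^2\leq\liminf\|\lambda^k\|^2$. So the norms converge,
and \eqref{e:cauchy} now shows that $\lambda^k$ is a Cauchy sequence in
$L^2(\Omega)$. Call its limit $\lambda$, and set $\lambda=\bar\lambda$
outside $\Omega$. By \eqref{e:q}, $|q^k|\leq1$ and $q^k$ converges
uniformly to a function $q$ which vanishes outside $\Omega$. The pair
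$(\lambda,q)$ is a bounded solution of the linear system \eqref{e:lin} on
all of $\R^n_x\times\R_t$, and $\sum_d\lambda_d=1$ a.e.

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\lambda^k$ converges, \eqref{e:gain} gives $\|g_k\|\to0$. Fix
$a\neq b$ in $A$ and let $k\to\infty$ along the indices with
$(a_k,b_k)=(a,b)$. The three factors of $g_k$ are bounded by $1$ and
converge in $L^2(\Omega)$, so $g_k\to\lambda_a\lambda_b$ in $L^2(\Omega)$.
We conclude that
\[
\lambda_a\lambda_b=0\quad\text{a.e.\ in }\Omega,\qquad
\text{whenever }a\neq b.
\]
At a.e.\ point of $\Omega$, then, $\lambda$ has at most one nonzero
component. As the components sum to $1$, it is one of the vertices
$\delta_a$. Outside $\Omega$ we have $\lambda=\bar\lambda$. By Lemma
\ref{l:reform}, $R(\lambda)=0$ a.e., and the bounded functions
$v=V(\lambda)$ and $p=q-|v|^2/n$ solve \eqref{e:euler} with $f=0$. They
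vanish outside $\Omega$, and $v\in A$ a.e.\ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
Define $(v_k,p_k,f_k)$ from $(\lambda^k,q^k)$ by \eqref{e:vpf}. By Lemma
\ref{l:reform} and (i), these functions solve \eqref{e:euler} and belong
to $C^\infty_c(\Omega)$. By (ii), $|v_k|\leq1$ and so $|p_k|\leq2$. The
sequence $\lambda^k$ is uniformly bounded and converges in $L^2(\Omega)$,
hence in $L^s(\Omega)$ for all $s<\infty$. Since $V$ and $R$ are
polynomials, $(v_k,p_k)\to(v,p)$ in $L^s$, and
$R(\lambda^k)\to R(\lambda)=0$ in $L^2(\R^n_x\times\R_t)$. Thus
$f_k=\div R(\lambda^k)\to0$ in $L^2_t(H^{-1}_x)$, and in particular in
$H^{-1}(\R^n_x\times\R_t)$.
\end{proof}

\end{document}
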